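\documentclass[11pt, oneside]{amsart}
\usepackage{amsmath, amssymb, enumitem, hyperref}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\G}{\mathcal G}
\newcommand{\CFS}{\ensuremath{\mathcal{CFS}}}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}

\title[A short proof of the threshold for square percolation]
{A short proof of the threshold for square percolation and quadratic
divergence in random right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The square-graph of a graph $\Gamma$ joins two non-edges of $\Gamma$ when
they are the diagonals of an induced $4$-cycle. Behrstock, Falgas-Ravry and
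Susse proved that $p=\sqrt{\sqrt6-2}/\sqrt n$ is the threshold for the
square-graph of an Erd\H os--R\'enyi random graph to have a component
covering every vertex, and hence for the random right-angled Coxeter group
to have quadratic divergence. We give a short proof. Below the threshold, a
first-moment count shows that each component covers $O((\log n)^5)$
vertices, improving the earlier bound $O((\log n)^{2^{31}})$. Above it, a
single exploration finds the covering component, with no sprinkling.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the phase transition in square
percolation, a model with origins in both random graph theory and geometric
group theory.

Bollob\'as and Riordan~\cite{BR} located the phase transition in the clique
percolation model of Der\'enyi, Palla and Vicsek~\cite{DPV}. They also
proposed a variant in which $4$-cycles are glued along diagonals, and
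predicted its threshold to be $\lambda_c/\sqrt n$, where
\[\lambda_c=\sqrt{\sqrt6-2}.\]
Independently, the gluing of \emph{induced} $4$-cycles appeared in the work
of Dani and Thomas~\cite{DT} on divergence in Coxeter groups. Behrstock,
Falgas-Ravry, Hagen and Susse~\cite{BFHS} found the relevant threshold in
random graphs to within a polylogarithmic factor, and Behrstock,
Falgas-Ravry and Susse~\cite{BFS} then found it exactly. We use the
definitions of~\cite{BFS}.

\begin{defn}
The \emph{square-graph} $\square(\Gamma)$ of a graph $\Gamma$ has one vertex
for each non-edge of $\Gamma$. Two non-edges are adjacent in it if they are
the diagonals of an induced $4$-cycle of $\Gamma$.
\end{defn}

\begin{defn}
A \emph{square-component} of $\Gamma$ is a connected component $C$ of
$\square(\Gamma)$. Its \emph{support} $\supp(C)\subseteq V(\Gamma)$ is the
union of the non-edges in $C$, and $C$ \emph{covers} the vertices of its
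support. A vertex of $\Gamma$ is \emph{universal} if it lies in no non-edge.
\end{defn}

The two sides of the phase transition are as follows.

\begin{thm}[Subcritical behavior]\label{thm:sub}
Fix $0<\lambda<\lambda_c$, and let $\Gamma\in\G(n,p)$ with
$p\le\lambda n^{-1/2}$. Then a.a.s.\ the support of each square-component of
$\Gamma$ has size $O((\log n)^5)$.
\end{thm}

\begin{thm}[Supercritical behavior]\label{thm:super}
Fix $\lambda>\lambda_c$, and let $\Gamma\in\G(n,p)$ with
$p\ge\lambda n^{-1/2}$ and $(1-p)n^2\to\infty$. Then a.a.s.\ some
square-component covers every non-universal vertex of $\Gamma$. If
$(1-p)n-\log n\to\infty$, then a.a.s.\ it covers every vertex of $\Gamma$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:sub} is \cite[Theorem~1.4]{BFS}, where the exponent is
$2^{32}$ (the proof gives $2^{31}$). Theorem~\ref{thm:super} is
\cite[Theorem~1.5]{BFS}, which is stated there without the exception for
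universal vertices. That exception is necessary for $p$ very close to $1$:
if $1-p=n^{-3/2}$, then a.a.s.\ there are fewer than $\sqrt n$ non-edges,
and these cannot cover $n$ vertices. The result which~\cite{BFS} invokes in
this range makes the same exception. Since a universal vertex is never
covered, Theorem~\ref{thm:super} gives a component covering all vertices for
every $p$ in the stated range at which one a.a.s.\ exists.
\end{rem}

The \emph{right-angled Coxeter group} $W_\Gamma$ is generated by
$V(\Gamma)$, subject to $v^2=1$ for each vertex $v$ and $uv=vu$ for each
edge $uv$. As in \cite[Theorem~1.6]{BFS}, the two theorems above have the
following consequence.

\begin{thm}[Threshold for quadratic divergence]\label{thm:div}
Fix $\varepsilon>0$ and let $\Gamma\in\G(n,p)$. If
\[\frac{\lambda_c+\varepsilon}{\sqrt n}\le p\le
1-\frac{(1+\varepsilon)\log n}{n},\]
then a.a.s.\ $W_\Gamma$ is strongly algebraically thick of order exactly $1$
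and its divergence is quadratic. If $p\le(\lambda_c-\varepsilon)/\sqrt n$,
then a.a.s.\ $W_\Gamma$ is not strongly algebraically thick of order at most
$1$ and its divergence is at least cubic.
\end{thm}

To our knowledge, the proof in~\cite{BFS} is the only previous proof of this
threshold. Behrstock, \c Ci\c ceksiz and Falgas-Ravry later adapted it to
thickness of order $2$ in~\cite{BCF1}, and they found the connectivity
threshold of $\square(\Gamma)$ in~\cite{BCF2}. Our proofs of
Theorems~\ref{thm:sub} and~\ref{thm:super} use no result from these papers.
They rely only on the inequalities of Markov, Chebyshev, Chernoff and
Harris.

\subsection*{Organization of the paper}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:groups}
deduces Theorem~\ref{thm:div}. Section~\ref{sec:strategy} describes the
argument and its relation to earlier work. The proofs of
Theorems~\ref{thm:sub} and~\ref{thm:super} occupy Sections~\ref{sec:sub}
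and~\ref{sec:super}, and Section~\ref{sec:remarks} contains two closing
remarks.

\section{Notation and standard tools}\label{sec:notation}

We write $\Gamma\in\G(n,p)$ for the random graph on $[n]=\{1,\dots,n\}$
whose edges are present independently with probability $p=p(n)$. An event
holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$. We
always assume that $n$ is large, and implicit constants may depend on
$\lambda$.

A \emph{pair} is a two-element subset $xy$ of $[n]$. For disjoint pairs $a$
and $b$, we let $a*b$ be the $4$-cycle formed by all edges between $a$ and
$b$. Thus two non-edges $a,b$ are adjacent in $\square(\Gamma)$ exactly when
they are disjoint and $a*b\subseteq\Gamma$.

An event is \emph{decreasing} if it is preserved by deleting edges. Harris's
inequality~\cite{Harris} states that when edges are present independently,
any two decreasing events $\mathcal B,\mathcal D$ satisfy
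$\Pb(\mathcal B\cap\mathcal D)\ge\Pb(\mathcal B)\Pb(\mathcal D)$. We use
Chernoff's bound in the form
$\Pb(|X-\E X|\ge\eta\E X)\le2e^{-\eta^2\E X/3}$, for binomial $X$ and
$0<\eta\le1$.

\section{Coxeter groups and the $\CFS$ property}\label{sec:groups}

\subsection{Background}
A graph is $\CFS$ (\emph{constructed from squares}) if some square-component
covers all its non-universal vertices. For the definitions of divergence and
of strong algebraic thickness, see~\cite{BD}. We need only the following
facts about them.

\begin{prop}\label{prop:groups}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma$ is $\CFS$, then $W_\Gamma$ is strongly algebraically thick
of order at most $1$ \cite[Proposition~3.1]{BFHS}.
\item Suppose that $\Gamma$ is not a join of two non-empty graphs. The
divergence of $W_\Gamma$ is quadratic if $\Gamma$ is $\CFS$, and at least
cubic otherwise~\cite{Lev}.
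\item A finitely generated group that is strongly algebraically thick of
order at most $d$ has divergence bounded by a polynomial of degree $d+1$
\cite[Corollary~4.17]{BD}.
\end{enumerate}
\end{prop}

\subsection{Deducing the threshold for quadratic divergence}
This deduction is the one given in~\cite{BFS}.

\begin{proof}[Proof of Theorem~\ref{thm:div} from Theorems~\ref{thm:sub}
and~\ref{thm:super}]
In both ranges $1-p\ge(1+\varepsilon)(\log n)/n$, so the complement of
$\Gamma$ is a.a.s.\ connected, by the classical connectivity threshold. Then
$\Gamma$ is not a join and has no universal vertex. By the two theorems,
$\Gamma$ is a.a.s.\ $\CFS$ in the first range and a.a.s.\ not $\CFS$ in the
second. Proposition~\ref{prop:groups}(ii) gives the claims about divergence,
and then (i) and (iii) give the claims about thickness.
\end{proof}

\section{The branching heuristic and proof strategy}\label{sec:strategy}

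\subsection{The branching heuristic}
Suppose that we reach a pair $a$ from a neighbor $b$ in $\square(\Gamma)$.
The vertices of $a$ have some number $Y$ of common neighbors outside $b$,
and these yield $\binom Y2+2Y$ further pairs. When $p=\lambda n^{-1/2}$, the
variable $Y$ is approximately Poisson with mean $\lambda^2$. For such a
Poisson variable,
\begin{equation}\label{eq:mu}
\mu:=\E\left[\binom Y2+2Y\right]=\frac{\lambda^4}2+2\lambda^2,
\end{equation}
which increases with $\lambda$ and equals $1$ at $\lambda_c$. This
computation underlies both~\cite{BFS} and the present paper.

\subsection{Departures from the earlier proof}
Below the threshold, the obstacle is the presence of ``exceptional'' edges
between vertices that have already been seen. In~\cite{BFS} these are
handled by a nested family of branching processes, whose total progenies are
estimated with Dwass's formula. We count unions of paths instead. Along a
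path, an exceptional edge costs a factor $p$ and gains only a
polylogarithmic number of choices, so it adds $o(1)$ to $\mu$ and needs no
separate analysis.

Above the threshold, the exploration in~\cite{BFS} only ever adds unseen
vertices, and stops at $(\log n)^4$ pairs. Second-moment estimates show that
many such explorations succeed. The resulting components are merged by
Janson's inequality in about $2\log_2n$ rounds of vertex-sprinkling, and a
further partition argument with Janson's inequality gives full support. We
allow the exploration to \emph{reuse} vertices, and run it until order
$n(\log n)^2$ unexplored pairs of a single component are waiting. By then
every vertex is very likely to be a common neighbor of a waiting pair, and
nothing has to be merged. Reuse is harmless as long as each vertex lies in
few exposed pairs. We guarantee this deterministically, by forgetting the
parent pair once every $R$ generations, where $R$ is a large \emph{odd}
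constant.

\subsection{Borrowed ideas}
Bounding a cluster by counting the trees that connect $m$ of its points is
the idea behind the tree-graph inequalities of Aizenman and
Newman~\cite{AN}. Controlling the effect of failed tests by Harris's
inequality comes from Bollob\'as and Riordan~\cite{BR}; it is also used
in~\cite{BFS} and, for overlapping tests, by Riordan~\cite{Rio}. Restarting
a search whenever it dies, and counting its successes in total, follows
Krivelevich and Sudakov~\cite{KS}. Degree bounds for an exploration of sets
of vertices play a similar role in the work of Cooley, Kang and
Person~\cite{CKP} on random hypergraphs.

\section{The subcritical regime: proof of Theorem~\ref{thm:sub}}
\label{sec:sub}

Here $np^2\le\lambda^2<1$, and by~\eqref{eq:mu} we may write $\mu=1-3\delta$
with $\delta>0$.

\subsection{Chains of squares}
A \emph{chain} of length $t\ge0$ consists of a pair $r$ and a sequence of
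\emph{steps} $(a_1,b_1),\dots,(a_t,b_t)$, where $a_i$ and $b_i$ are disjoint
pairs, subject to the following condition. Let $F_0$ be the edgeless graph
with vertex set $r$, and let $F_i=F_{i-1}\cup(a_i*b_i)$. We require that
$a_i\subseteq V(F_{i-1})$ and $F_i\ne F_{i-1}$ for each $i$. The chain
\emph{lies in} $\Gamma$ if $F_t\subseteq\Gamma$, and its \emph{vertices} are
those of $F_t$.

A vertex of $b_i$ is \emph{new} if it is not in $F_{i-1}$. Step $i$ is
\begin{itemize}
\item \emph{regular} if $i\ge2$, $a_i=b_{i-1}$, and every vertex of
$b_i\setminus a_{i-1}$ is new;
\item \emph{exceptional} if it adds an edge between two vertices of
$F_{i-1}$;
\item a \emph{jump} otherwise.
\end{itemize}
These cases are mutually exclusive, and every non-exceptional step has a new
vertex. An \emph{$m$-chain} is a chain in which all but at most $m$ of the
jumps come directly after an exceptional step. An initial segment of an
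$m$-chain is again an $m$-chain.

\begin{lem}\label{lem:chain}
If $v_1,\dots,v_m$ are covered by one square-component $C$, then they are
vertices of some $m$-chain lying in $\Gamma$.
\end{lem}

\begin{proof}
Fix $r\in C$, and for each $j$ take a path in $C$ from $r$ to a pair
containing $v_j$. List the directed edges $(a,b)$ of these paths in order,
one path after another. Delete each entry for which $a*b$ is contained in
the union of the earlier $4$-cycles. What remains is a chain lying in
$\Gamma$, whose vertices include $v_1,\dots,v_m$.

At most $m$ steps are the first remaining entry of their path. Let $i$ be
any other step, and suppose that step $i-1$ is not exceptional. We must show
that step $i$ is not a jump. The pair $b_{i-1}$ has a new vertex $v$, whose
neighborhood in $F_{i-1}$ is exactly $a_{i-1}$. The path goes on from
$b_{i-1}$ to some pair $b\ne a_{i-1}$. For each $u\in b\setminus a_{i-1}$,
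the edge $uv$ of $b_{i-1}*b$ is missing from $F_{i-1}$. So the entry
$(b_{i-1},b)$ was not deleted, and it is step $i$. This step is regular if
every such $u$ is new, and exceptional otherwise.
\end{proof}

\subsection{Counting chains}
Set $T=\lceil(\log n)^{5/4}\rceil$, $k=2T+2$ and $\tau=k^3/\delta$. A chain
of length at most $T$ has at most $k$ vertices.

\begin{lem}\label{lem:count}
For $t\le T$, the expected number of $m$-chains of length $t$ lying in
$\Gamma$ is at most $n^2\tau^m(1-\delta)^t$.
\end{lem}

\begin{proof}
Give a step that adds $j$ edges the weight $p^j$. The probability that a
chain lies in $\Gamma$ is the product of the weights of its steps. Fix $r$
and the first $i-1$ steps, where $i\le T$. Each new vertex brings two edges,
so the possible $i$th steps have total weight at most
\begin{align*}
2np^2+\tbinom n2p^4&\le\mu&&\text{for regular steps,}\\
\tbinom k2\left(knp^2+\tbinom n2p^4\right)&\le k^3&&\text{for jumps,}\\
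k^4p+k^3np^3&\le2k^4p&&\text{for exceptional steps.}
\end{align*}
In the first two lines the terms correspond to one and two new vertices, and
in the third line to zero and one.

Now divide the weight of each jump by $\tau$, and multiply the weight of
each exceptional step by $\tau$. The possible $i$th steps then have total
weight at most $\mu+\delta+2k^4\tau p\le1-\delta$. So the products of the
modified weights, summed over all chains of length $t$, give at most
$n^2(1-\delta)^t$. In an $m$-chain the jumps outnumber the exceptional steps
by at most $m$, so the original product is at most $\tau^m$ times the
modified one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take $m=\lceil\log n\rceil$. Then
$\log(n^2\tau^m)=O(\log n\log\log n)=o(T)$. By Lemma~\ref{lem:count} and
Markov's inequality, a.a.s.\ no $m$-chain of length $T$ lies in $\Gamma$,
and hence no longer one does. The expected number of shorter ones is at most
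$n^2\tau^m/\delta$. So a.a.s.\ at most $n^3\tau^m$ different $m$-chains lie
in $\Gamma$, each with at most $k$ vertices. Counting $m$-tuples of vertices
by Lemma~\ref{lem:chain}, we find that every square-component $C$ satisfies
\[|\supp(C)|^m\le n^3\tau^mk^m.\]
Therefore $|\supp(C)|\le e^3\tau k=O(k^4)=O((\log n)^5)$.
\end{proof}

\section{The supercritical regime: proof of Theorem~\ref{thm:super}}
\label{sec:super}

Fix $\lambda>\lambda_c$. Until Section~\ref{sec:dense} we assume that
$\lambda n^{-1/2}\le p\le n^{-1/5}$.

\subsection{A conditioning lemma}
We examine $\Gamma$ through two kinds of query, each query being determined
by the earlier answers.
\begin{itemize}
\item To \emph{expose} a pair is to ask whether it is an edge.
\item To \emph{test} a vertex $z$ against an exposed pair $xy\not\ni z$ is
to ask whether $zx$ and $zy$ are both edges. If they are, the test
\emph{succeeds}, and $zx$ and $zy$ count as exposed. Otherwise we learn only
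that the test failed, and nothing becomes exposed.
\end{itemize}
The \emph{history} is the list of queries and answers so far. Let $H$ be the
graph on $[n]$ formed by all exposed pairs, whether or not they are edges of
$\Gamma$. A vertex is \emph{far} from a pair if its distance in $H$ from
each vertex of the pair is at least $3$.

\begin{lem}\label{lem:cond}
Condition on any history in which $H$ has maximum degree at most $\Delta$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item An unexposed pair is a non-edge with probability at least $1-p$.
\item If $z$ is far from an exposed pair $xy$ and has not been tested
against it, then this test succeeds with probability at least
$p^2(1-p)^{4\Delta}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the states of the exposed pairs, and let $\Pb$ denote the product
measure on the other pairs. The remaining information in the history is the
decreasing event $\mathcal D$ that the failed tests fail. So (i) follows
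from Harris's inequality.

For (ii), note that $zx$ and $zy$ are unexposed. A failed test that asked
about $zx$ was either a test of $z$ against an exposed pair $xw$, or a test
of $x$ against an exposed pair $zw$. There are at most $2\Delta$ such tests.
Each asked about one other pair, namely $zw$ or $xw$ respectively. This
other pair is unexposed, as otherwise $zwx$ would be a path in $H$. It is
not $zy$, since $z$ has not been tested against $xy$. The same holds with
$x$ and $y$ interchanged.

Let $\mathcal B$ be the event that all these other pairs, at most $4\Delta$
in number, are non-edges. On $\mathcal B$, the tests just considered fail
regardless of $zx$ and $zy$. Hence $\mathcal B\cap\mathcal D$ does not
depend on these two pairs, and by Harris's inequality
\[\Pb\bigl(\{zx,zy\in E(\Gamma)\}\cap\mathcal D\bigr)
\ge p^2\,\Pb(\mathcal B\cap\mathcal D)
\ge p^2(1-p)^{4\Delta}\,\Pb(\mathcal D).\qedhere\]
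\end{proof}

\subsection{An exploration process}
Let $Y$ be Poisson with mean $\lambda^2$, and write $Y_K=\min(Y,K)$. Since
$\mu>1$ in~\eqref{eq:mu}, we can fix an integer $K\ge2$, then reals $\rho$
and $\beta$, and then an \emph{odd} positive integer $R$, such that
\begin{equation}\label{eq:constants}
\E\left[\binom{Y_K}2+2Y_K\right]>\rho>1,\qquad
\E\binom{Y_K}2>\beta>0,\qquad \beta\rho^{R-1}\ge3.
\end{equation}
Set $N=\lceil n(\log n)^2\rceil$ and $L=\lceil(\log n)^3\rceil$. At any
moment, a vertex is \emph{light} if its degree in $H$ is less than $L$, and
\emph{heavy} otherwise. All unspecified choices below are made
lexicographically.

\medskip\noindent\textbf{Expanding a pair.}
We are given an exposed non-edge $a$ and a set $b$, which is either empty or
a pair such that $a*b$ consists of exposed edges. Go through the vertices
$z=1,\dots,n$, and test $z$ against $a$ if it is currently light and far
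from $a$. Stop early if $K$ tests have succeeded. Let $Z$ be the set of
vertices whose test succeeded; we say that they are \emph{found}. Now expose
the $\binom{|Z|}2+|b||Z|$ pairs that lie in $Z\cup b$ and meet $Z$. The
non-edges among them are the \emph{children} of $a$, and $a$ is their
\emph{parent}.

Each child $a'$ is adjacent to $a$ in $\square(\Gamma)$, and $a*a'$ consists
of exposed edges. Also, none of the $\binom{|Z|}2+|b||Z|$ pairs had been
exposed before. Indeed, when $z\in Z$ was tested it was far from $a$, so it
was not adjacent in $H$ to any vertex of $b$ or to any earlier vertex of
$Z$.

\medskip\noindent\textbf{The process.}
We keep a set $Q$ of waiting non-edges, initially empty, and perform $N$
\emph{rounds} of the following form.
\begin{enumerate}[label=\textbf{\arabic*.}]
\item If $Q\ne\emptyset$, remove a pair from $Q$ and call it the
\emph{root}. Otherwise take as the root an unexposed pair of light vertices,
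and expose it; if it is an edge, end the round.
\item Expand the root with $b=\emptyset$. Its children form generation $1$.
\item For $g=1,\dots,R-1$, expand in turn each pair of generation $g$, with
$b$ its parent. The children of these pairs form generation $g+1$.
\item Add generation $R$ to $Q$.
\end{enumerate}

An expansion exposes at most $B=2K+\binom{K+2}2$ pairs, so a round exposes
at most $M=1+B+\dots+B^R$ pairs, where $M$ is a constant. Hence $H$ never
has more than $MN$ edges, and
\begin{equation}\label{eq:heavy}
\text{the number of heavy vertices is always at most }2MN/L=o(n).
\end{equation}
In particular, step 1 is always possible.

By induction, $Q$ is always contained in a single square-component. Since
children are newly exposed pairs, no pair is expanded twice and no pair in
$Q$ has been expanded. In particular, no test is repeated.

\subsection{Analysing the process}

\begin{lem}\label{lem:degree}
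The maximum degree of $H$ never exceeds
$\Delta:=(M+1)(L+M)=O((\log n)^3)$.
\end{lem}

\begin{proof}
Consider one round. Each vertex of a pair exposed in the round either lies
in the root or is found in the round. The pairs of generation $1$ consist of
vertices found in the round, since the root is expanded with $b=\emptyset$.
Each vertex of a pair of generation $g+2$ is either found in the round or
inherited from a pair of generation $g$. As $R$ is odd, the pairs added to
$Q$ consist entirely of vertices found in the round.

Suppose now that $v$ becomes heavy in some round. At the end of that round
its degree is at most $L+M$, so it lies in at most $L+M$ pairs of $Q$. It is
never found again, so no further pair containing $v$ enters $Q$. Roots not
taken from $Q$ consist of light vertices, so $v$ lies in the root of at most
$L+M$ later rounds. Only these rounds increase its degree, each by at most
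$M$.
\end{proof}

By Lemmas~\ref{lem:cond} and~\ref{lem:degree}, each test succeeds with
conditional probability at least
\[q:=\frac{\lambda^2}n(1-p)^{4\Delta}=(1-o(1))\frac{\lambda^2}n,\]
where we used $p\Delta\to0$.

\begin{lem}\label{lem:queue}
A.a.s.\ $|Q|\ge N/2$ at the end of the process.
\end{lem}

\begin{proof}
Condition on the history before the expansion of a pair $a$. A vertex that
is passed over without a test is, at the end of the expansion, heavy or not
far from $a$. By~\eqref{eq:heavy} and Lemma~\ref{lem:degree}, there are at
most $2MN/L+2(1+\Delta+\Delta^2)=o(n)$ such vertices. So there is a
deterministic $n'=n-o(n)$ such that we either get $K$ successes or make at
least $n'$ tests. It follows that $|Z|$ stochastically dominates
$\min(\mathrm{Binom}(n',q),K)$, which converges in distribution to $Y_K$.

By Lemma~\ref{lem:cond}(i), the expected number of children of $a$ is at
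least $(1-p)\,\E\bigl[\binom{|Z|}2+|b||Z|\bigr]$. By~\eqref{eq:constants},
for large $n$ this is at least $\beta$ if $b=\emptyset$ and at least $\rho$
otherwise, whatever the history.

Let $X_i$ be the number of pairs added to $Q$ in round $i$, and let $X_i'$
be its conditional expectation given the earlier rounds. Taking expectations
one generation at a time gives
\[X_i'\ge(1-p)\beta\rho^{R-1}\ge2,\]
where the factor $1-p$ accounts for step 1. The martingale differences
$X_i-X_i'$ have mean zero, are uncorrelated, and are bounded in absolute
value by $M$. By Chebyshev's inequality, $\sum_{i=1}^NX_i\ge3N/2$ with
probability at least $1-4M^2/N$. At most $N$ pairs are ever removed from
$Q$, and the lemma follows.
\end{proof}

\subsection{Covering every vertex}
We need one deterministic observation.

\begin{lem}\label{lem:cone}
Let $C$ be a square-component and let $z\notin\supp(C)$. If $z$ is adjacent
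in $\Gamma$ to both vertices of some pair in $C$, then it is adjacent to
every vertex of $\supp(C)$.
\end{lem}

\begin{proof}
Suppose that $z$ is adjacent to both vertices of $a\in C$, and let $b$ be a
neighbor of $a$ in $\square(\Gamma)$. If $zu$ were a non-edge for some
$u\in b$, then $zu$ would also be a neighbor of $a$, and $C$ would cover
$z$. So $z$ is adjacent to both vertices of $b$. The lemma follows because
$C$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super} for $p\le n^{-1/5}$]
Run the process, and condition on a history that ends with $|Q|\ge N/2$. Fix
any vertex $z$. It is far from all but at most $\Delta(1+\Delta+\Delta^2)$
pairs of $Q$, hence from at least $N/3$ of them. Nothing has been tested
against these pairs. Test $z$ against them in turn until a test succeeds.
Failures leave $H$ unchanged, so Lemma~\ref{lem:cond}(ii) applies each time,
and all the tests fail with probability at most
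\[(1-q)^{N/3}=\exp\bigl(-\Omega((\log n)^2)\bigr)=o(1/n).\]
By Lemma~\ref{lem:queue} and a union bound over $z$, a.a.s.\ $|Q|\ge N/2$
and every vertex of $\Gamma$ is adjacent to both vertices of some pair in
$Q$.

Let $C$ be the square-component containing $Q$. Each vertex lies in at most
$\Delta$ pairs of $Q$, so $|\supp(C)|\ge N/\Delta=\Omega(n/\log n)$. By
Lemma~\ref{lem:cone}, a vertex not covered by $C$ would have degree
$\Omega(n/\log n)$ in $\Gamma$. But by Chernoff's bound, a.a.s.\ all degrees
are at most $2np\le2n^{4/5}$. So a.a.s.\ $C$ covers every vertex.
\end{proof}

\subsection{Large edge-probabilities}\label{sec:dense}
The remaining range is covered by \cite[Theorem~5.1]{BFHS} and by
\cite[Theorem~1.1]{BCF2}. It also has a quick direct proof, which we give
for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:super} for $p\ge n^{-1/5}$]
Put $h=(1-p)n^2$ and $s=np^4/2\ge n^{1/5}/2$. Since $h\to\infty$, a.a.s.\
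$\Gamma$ has a non-edge. By Chernoff's bound, a.a.s.\ every set of at most
four vertices has at least $s$ common neighbors.

Call two distinct pairs $a,a'$ \emph{bad} if both are non-edges and the
common neighborhood of $a\cup a'$ is a clique on at least $s$ vertices.
Revealing first the pairs that meet $a\cup a'$, we see that the expected
number of bad choices is at most
\[n^4(1-p)^2p^{s(s-1)/2}\le h^2\exp(-hp^8/9).\]
This tends to $0$, because $hp^8\ge h/256$ if $p\ge1/2$, and
$hp^8\ge n^{2/5}/2$ otherwise. So a.a.s.\ the common neighborhood of any two
non-edges contains a non-edge, which is adjacent to both in
$\square(\Gamma)$. Then $\square(\Gamma)$ is connected, and its one
component covers every non-universal vertex.

Finally, the expected number of universal vertices is
$np^{n-1}\le ne^{1-(1-p)n}$, which tends to $0$ if $(1-p)n-\log n\to\infty$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

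Section~\ref{sec:sub} never uses that the pairs along a path are non-edges.
Hence the bound $O((\log n)^5)$ also holds in the non-induced model of
Bollob\'as and Riordan, in which any two disjoint pairs $a,b$ with
$a*b\subseteq\Gamma$ are adjacent. This sharpens \cite[Theorem~5.1]{BFS}.

On the way to Theorem~\ref{thm:super}, the proof in~\cite{BFS} builds a
square-component with $\Omega(n^2)$ non-edges. Our argument neither needs
nor reproves that intermediate fact. It is conjectured in~\cite{BCF2} that
above the threshold all square-components except the largest have
polylogarithmic size. It would be interesting to know whether an exploration
that reuses vertices can help with this problem.

\end{document}
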